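\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{Notation}{Notation and Conventions}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\kc}{\overline{k}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Cylinders in Fano fibrations of genus nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A terminal del Pezzo fibration has a vertical cylinder exactly when its generic fiber is rational. We show that this criterion fails in relative dimension three, even when the general fibers contain cylinders. The counterexample is a four-dimensional Mori fiber space over a curve, whose general fibers are prime Fano threefolds of genus nine. It comes from a necessary condition for such a threefold, over any field of characteristic zero, to contain a cylinder. The main tool is a new three-dimensional form of Corti's inequality.
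\end{abstract}

\maketitle

Throughout, $k$ denotes an arbitrary field of characteristic zero and $\kc$ an algebraic closure of it.

\section{Introduction}\label{1}

A {\it cylinder} in a variety $X$ over $k$ is a non-empty open subset of the form $\bA^1_k\times S$. Cylinders in projective varieties govern the actions of the additive group on affine cones (see \cite{KPZ11,CPPZ21}). For a Mori fiber space over a base of positive dimension, the first question is whether cylinders in the fibers can be assembled into one in the total space.

\begin{defin}[{\cite{DK18}}]
Let $f:V\to B$ be a dominant morphism of complex varieties. A cylinder $\bA^1\times S$ in $V$ is {\it vertical} if the restriction of $f$ to it factors through $S$.
\end{defin}

Such a cylinder exists if and only if the generic fiber $V_\eta$ contains a cylinder over $\bC(B)$ (\cite[Lemma 3]{DK18}). In relative dimension two, Dubouloz and Kishimoto \cite{DK18} proved that this happens if and only if $V_\eta$ has degree at least $5$ and a rational point, that is, if and only if $V_\eta$ is rational. Sawahara \cite{Saw} settled the case of del Pezzo fibrations with canonical singularities.

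The study of relative dimension three was begun in \cite{DK19} (see also \cite[\S\S 3.3]{CPPZ21}). Suppose that $V_\eta$ is smooth, rational and of geometric Picard rank one. If its Fano index is at least two, then it contains a cylinder. This is clear for $\bP^3$ and the quadric, and is proved in \cite{DK19} for the quintic del Pezzo threefold. A rational intersection of two quadrics contains a line (\cite[Theorem 1.1]{KP23}), and projection from that line gives a cylinder as in \cite{KPZ11}. The case of index one remains. Here we must also require the closed fibers to contain cylinders, so we arrive at the following problem:

\begin{prob}\label{prob}
Let $f$ be a Mori fiber space whose general fibers are smooth Fano threefolds of Picard rank one containing cylinders. If the generic fiber is rational, does $f$ admit a vertical cylinder?
\end{prob}

We shall answer Problem \ref{prob} by means of prime Fano threefolds of genus $9$. Over $\bC$, cylinders in a codimension one family of these threefolds were found in \cite{KPZ14}, and Virin \cite{Vir26} recently proved that all of them contain cylinders. Over $k$, Kuznetsov and Prokhorov \cite{KP23} proved that such a threefold $X$ is rational if and only if $F_3(X)(k)\ne\emptyset$. Here $F_d(X)$ is the Hilbert scheme of curves with Hilbert polynomial $dt+1$. Our main results are as follows, where ``ordinary'' is the open condition of Definition \ref{ord}:

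\begin{thm}\label{main1}
Let $X$ be a smooth prime Fano threefold of genus $9$ over $k$. If $X$ contains a cylinder, then $X$ contains a line, a conic or a non-ordinary twisted cubic defined over $k$.
\end{thm}

\begin{thm}\label{main2}
There exists a four-dimensional Mori fiber space $f:V\to B$ over a smooth complex projective curve such that:
\begin{enumerate}
\item A general fiber is a smooth prime Fano threefold of genus $9$, and hence contains a cylinder.
\item The generic fiber is rational over $\bC(B)$.
\item $f$ admits no vertical cylinder.
\end{enumerate}
In particular, the answer to Problem \ref{prob} is negative.
\end{thm}

Theorem \ref{main1} gives only a necessary condition, and we do not treat the other genera.

As in \cite{KPZ11,DK18,Saw}, a cylinder produces a pencil which is not log canonical along a subvariety defined over $k$. On surfaces, \cite{DK18,Saw} exclude such pencils by Corti's inequality. Singular mobile systems are also used in \cite{AFMY26} to show that a general Fano threefold of genus $7$ is not of cluster type. On a threefold of degree $16$ Corti's inequality alone is too weak, and we need the following statement:

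\begin{thm}\label{main3}
Let $W$ be a smooth threefold over $\kc$, let $E\subset W$ be a smooth prime divisor, and let $\sL$ be a pencil on $W$ without fixed components, with general members $L_1,L_2$. For a positive integer $n$, write $\frac1{n^2}L_1\cdot L_2=Z_E+Z^h$, where $Z_E$ collects the components contained in $E$. Let $\lambda\in\bQ$, and let $v$ be a divisorial valuation with center in $E$ whose log discrepancy with respect to $\left(W,(1-\lambda)E+\frac1n\sL\right)$ is negative. Let $Q$ be a general point of the center. Then at least one of the following holds:
\begin{enumerate}
\item $\mult_QZ_E>4\lambda$.
\item The center is the point $Q$, and $(Z^h\cdot E)_Q>4$.
\end{enumerate}
\end{thm}

The splitting of $L_1\cdot L_2$ into two parts goes back to Pukhlikov and Corti (see \cite{Puk13} and \cite[\S 3]{Cor00}). The feature of Theorem \ref{main3} is that the bound in (2) does not depend on $\lambda$, so that it can be carried through an arbitrary sequence of blow-ups.

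The article is organized as follows. In \S\ref{2} we collect facts on threefolds of genus $9$ and on cylinders. Theorem \ref{main3} is proved in \S\ref{3}, and Theorem \ref{main1} in \S\ref{4}. In \S\ref{5} we construct examples and deduce Theorem \ref{main2}.

\begin{Notation}
We use the following throughout:
\begin{itemize}
\item Line, conic, twisted cubic: a member of $F_1(X)$, $F_2(X)$, $F_3(X)$, possibly singular.
\item $A_W(v)$: the log discrepancy of a divisorial valuation $v$ with value group $\mathbb{Z}$. Discrepancies and centers are taken over $\kc$.
\item $\sD=\frac1n\sL$: a pencil without fixed components, taken with coefficient $\frac1n$. We put $v(\sD):=\frac1n\min_{L\in\sL}v(L)$.
\item The {\it cycle of $\sD$}: the effective $1$-cycle $\frac1{n^2}L_1\cdot L_2$ for general $L_1,L_2\in\sL$.
\item $(Z\cdot E)_Q$: the local intersection number at $Q$.
\item $\adj A$: the adjugate of a matrix $A$.
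\end{itemize}
\end{Notation}

\section{Preliminaries}\label{2}

\subsection{Fano threefolds of genus nine}
A smooth Fano threefold $X$ over $k$ is {\it prime of genus $9$} if $H:=-K_X$ generates $\mathrm{Pic}(X_{\kc})$ and $H^3=16$. In particular, every surface in $X_{\kc}$ has degree at least $16$. Let $\Sigma\subset\bP^{13}$ be the Lagrangian Grassmannian $\mathrm{LGr}(3,6)$.

\begin{thm}\label{known}
Let $X$ be a smooth prime Fano threefold of genus $9$ over $k$.
\begin{enumerate}
\item $X_{\kc}\subset\bP^{10}$ is a transversal linear section of $\Sigma$. In particular, it is an intersection of quadrics.
\item $F_1(X_{\kc})$ is a curve, and $F_2(X_{\kc})$ is a $\bP^1$-bundle over a smooth curve of genus $3$.
\item $F_3(X_{\kc})$ is an abelian threefold, isomorphic to the intermediate Jacobian.
\item $X$ is rational over $k$ if and only if $F_3(X)(k)\neq\emptyset$.
\end{enumerate}
\end{thm}
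\begin{proof}
See \cite{Muk89,BKM} for (1), \cite[\S\S 4.2]{IP99} and \cite[Theorem 1.1.1]{KPS18} for (2), and \cite[Theorems 9.4 and 1.1]{KP23} for (3) and (4).
\end{proof}

In the rest of this subsection we assume $k=\kc$. Any finite subset of $\Sigma$ lies in a chart consisting of the symmetric $3\times3$ matrices $A$, embedded by $(1:A:\adj A:\det A)$. We may take a prescribed point of the subset as the origin. For a vector $u\ne0$, the closure $\Sigma_u$ of $\{A\mid Au=0\}$ is a quadric threefold.

\begin{lem}\label{P3}
For a linear subspace $\Pi\subset\bP^{10}$ of dimension at most $3$, the set $X\cap\Pi$ has dimension at most one, and the sum of the degrees of its curves is at most $3$. If $\Pi$ is the span of a smooth twisted cubic $\Gamma\subset X$, then $X\cap\Pi=\Gamma$ as schemes.
\end{lem}
\begin{proof}
We may assume $\dim\Pi=3$. A surface in $X\cap\Pi$ would have degree at most $2$, so $\dim (X\cap\Pi)\le1$. Suppose that the sum of the degrees is at least $4$. A general plane in $\Pi$ meets $X$ in a finite set containing four points. No three of them are collinear, since $X$ is an intersection of quadrics. Write them as $0,A_1,A_2,A_3$ in a chart. Then:
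\[
\textstyle\sum c_iA_i=0,\qquad \sum c_i\adj A_i=0,\qquad c_1c_2c_3(c_1+c_2+c_3)\ne0
\]
for some $c_1,c_2,c_3\in k$. It suffices to show that the $A_i$ kill a common vector $u\neq0$. Indeed, the plane then meets $\Sigma_u$, hence $X$, in a curve, which is absurd.

If the $A_i$ are multiples of one matrix, then this matrix is singular, as four points of a smooth twisted cubic are not coplanar. Otherwise $A_1,A_2$ are a basis of the span $M$ of the $A_i$. The tensor $\sum c_iA_i\otimes A_i\in\mathrm{Sym}^2M$ has discriminant $c_1c_2(c_1+c_2+c_3)/c_3\ne0$. Thus it can be diagonalized in a basis $A,A'$ with $A$ general in $M$, and then $\adj A'$ is a non-zero multiple of $\adj A$. If $A$ were invertible, $A'$ would be proportional to $A$. Moreover, there is no two-dimensional space of symmetric matrices of rank at most one. Hence $A$ and $A'$ have rank two and the same kernel, as required.

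For the last assertion, $X\cap\Pi$ is cut out by a subsystem of the net of quadrics through $\Gamma$. A pencil in this net cuts out the union of $\Gamma$ and a line. By the first assertion, the subsystem is therefore the whole net.
\end{proof}

\begin{lem}\label{base}
Let $P\in X$ be a point lying on no line, and let $\xi\neq0$ be a tangent vector at $P$. Let $\Lambda$ be the system of hyperplane sections whose local equation lies in $\fm_P^2$ and has quadratic part vanishing on $\xi$. Then at most one base curve of $\Lambda$ passes through $P$, and such a curve is a conic.
\end{lem}
\begin{proof}
Take a chart with origin $P$, and regard $\xi$ as a matrix. The equations of $X$ are linear forms in $A$, $\adj A$ and $\det A$. So if $A\in X$ had rank one, the line $kA$ would lie on $X$. On the base locus of $\Lambda$ we have $\det A=0$ and $\adj A\in k\cdot\adj\xi$. Hence all non-zero base points in the chart have rank two and a common kernel $ku$. The base curves through $P$ therefore lie in $X\cap\Sigma_u$. This is a linear section of a quadric and contains no surface, so it is contained in a conic or a line.
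\end{proof}

\begin{defin}\label{ord}
A twisted cubic $\Gamma\subset X$ is {\it ordinary} if the following hold over $\kc$:
\begin{enumerate}
\item $\Gamma$ is smooth and $N_{\Gamma/X}\simeq\sO\oplus\sO(1)$.
\item On the blow-up $Y$ of $X$ along $\Gamma$, the negative section $\sigma$ of the exceptional divisor $E\simeq\mathbb{F}_1$ satisfies $N_{\sigma/Y}\simeq\sO\oplus\sO$.
\end{enumerate}
\end{defin}

Both conditions are open in families, since both bundles are balanced.

\subsection{Cylinders and pencils}
We shall use Corti's inequality in the following form:

\begin{prop}\label{Corti}
Let $\Delta$ be a smooth curve through a point $Q$ of a smooth surface $S$ over $\kc$, let $\sL$ be a mobile linear system on $S$, and let $\lambda\in\bQ_{\ge0}$. If $\left(S,(1-\lambda)\Delta+\frac1n\sL\right)$ is not log canonical at $Q$, then $(L_1\cdot L_2)_Q>4\lambda n^2$ for general $L_1,L_2\in\sL$.
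\end{prop}
\begin{proof}
Take $(a_1,a_2)=(\lambda,1)$ in \cite[Theorem 3.1(1)]{Cor00}.
\end{proof}

The next lemma is the standard computation of \cite{KPZ11,DK18}.

\begin{lem}\label{val}
Let $X$ be a smooth Fano threefold over $k$ with $\mathrm{Pic}(X_{\kc})=\mathbb{Z}K_X$. If $X$ contains a cylinder, then there are a pencil $\sL\subset|-nK_X|$ without fixed components and a Galois-invariant divisorial valuation $v$ of $\kc(X)$ such that $v(\frac1n\sL)=A_X(v)+1$.
\end{lem}
\begin{proof}
Let $\bA^1_k\times S$ be the cylinder. After shrinking $S$, its inclusion extends to a morphism $\psi:\bP^1_k\times S\to X$. Let $v$ be the order along $D:=\{\infty\}\times S$, which is geometrically irreducible. Let $\sL$ be the pencil defined by a non-constant rational function on $S$, and let $C$ be a fiber of $\bP^1\times S\to S$ over $\kc$. For $L\in\sL$, the divisor $\psi^*L-v(L)D$ is a pullback from $S$. Hence $v(L)=n(-\psi^*K_X\cdot C)$. Intersecting $K_{\bP^1\times S}=\psi^*K_X+(A_X(v)-1)D$ with $C$ gives $(-\psi^*K_X\cdot C)=A_X(v)+1$.
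\end{proof}

\section{Local inequalities}\label{3}

In this section we work over $\kc$ and keep the notation of Theorem \ref{main3}. We put $\sD:=\frac1n\sL$ and $Z:=Z_E+Z^h$.

\subsection{Weighted blow-ups}\label{3-1}
Assume that the center of $v$ is the point $Q$. Choose local coordinates $x,y,z$ at $Q$ with $E=\{z=0\}$. Let $w=(p,q,e)$ be the primitive vector of positive integers proportional to $(v(x),v(y),v(z))$. For an irreducible curve $C$, put:
\[
m_w(C):=\sum_{b}\min\left\{\frac{\ord_bx}{p},\frac{\ord_by}{q},\frac{\ord_bz}{e}\right\},
\]
where $b$ runs over the branches of $C$ at $Q$, and extend $m_w$ linearly. If a surface $T$ does not contain $C$ and its local equation has $w$-order at least $d$, then:
\begin{equation}\label{bez}
(T\cdot C)_Q\ge d\,m_w(C).
\end{equation}

Let $W'\to W$ be the weighted blow-up with weights $w$, and let $E'\simeq\bP(p,q,e)$ be its exceptional divisor. Then $(E')^3=\frac1{pqe}$, and $m_w(C)$ is the intersection number of $E'$ with the proper transform of $C$. For a curve $C\subset E'$, put $\deg C:=-E'\cdot C$.

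Both $W'$ and $E'$ are smooth along the torus $\{xyz\ne0\}\subset E'$, and the proper transform of $E$ misses this torus. By the choice of $w$, a general point $Q'$ of the center of $v$ on $W'$ lies in the torus. If a weighted homogeneous polynomial of degree $d$ vanishes at $Q'$ but not on the irreducible curve $C\subset E'$, then:
\begin{equation}\label{sesh}
d\deg C\ge\mult_{Q'}C.
\end{equation}

Let $\sD'$ be the proper transform of $\sD$, and put $\nu:=\ord_{E'}\sD$ and $\lambda':=p+q+\lambda e-\nu$. Near $Q'$, the log pullback of our pair is $(W',(1-\lambda')E'+\sD')$. So the hypotheses of Theorem \ref{main3} hold again in a neighborhood of $Q'$. The cycle of $\sD'$ is $\widetilde Z+Z_{E'}$, where $\widetilde Z$ is the proper transform of $Z$ and $Z_{E'}$ is effective and supported on $E'$. Intersecting it with $E'$, we obtain:
\begin{equation}\label{count}
m_w(Z)=\frac{\nu^2}{pqe}+\deg Z_{E'}.
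\end{equation}
We call $\varepsilon>0$ {\it admissible} if $\deg C\ge\varepsilon\mult_{Q'}C$ for every irreducible curve $C\subset E'$ containing the center of $v$.

\begin{lem}\label{step}
Assume that the conclusion of Theorem \ref{main3} holds for $v$ on $W'$ near $Q'$, and let $\varepsilon$ be admissible. Then at least one of the following holds:
\begin{enumerate}
\item $m_w(Z)>4\varepsilon\,(p+q+\lambda e-\varepsilon pqe)$.
\item The center of $v$ on $W'$ is a point, and $m_w(Z^h)>4$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\mult_{Q'}Z_{E'}>4\lambda'$. As $Q'$ is general, each component of $Z_{E'}$ through $Q'$ contains the center. So (\ref{count}) gives:
\[
m_w(Z)>\frac{\nu^2}{pqe}+4\varepsilon(p+q+\lambda e-\nu).
\]
The right-hand side is smallest for $\nu=2\varepsilon pqe$, which gives (1). Otherwise the center is $Q'$ and $(\widetilde Z\cdot E')_{Q'}>4$. The proper transform of $Z_E$ misses $Q'$, so (2) follows.
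\end{proof}

\subsection{Proof of Theorem \ref{main3}}
If $\lambda<0$, then (1) is trivial. So let $\lambda\ge0$, in which case $v\ne\ord_E$. If the center is a curve, then (1) follows from Proposition \ref{Corti} on a general surface transversal to it.

Assume that the center is the point $Q$. We argue by induction on the positive integer $A_W(v)$. In \S\S\ref{3-1}, take $x$ and $y$ general in $\fm_Q$, so that $p=q\le e$. Since $A_{W'}(v)=A_W(v)-(2p+e-1)v(E')<A_W(v)$, Lemma \ref{step} applies. For suitable constants $c,c'$, the polynomials $y-cx$ and $z^p-c'x^e$ vanish at $Q'$, and they have only finitely many common zeros in the torus. So $\varepsilon=\frac1{pe}$ is admissible by (\ref{sesh}). Note that:
\[
e\,m_w(Z^h)\le(Z^h\cdot E)_Q,\qquad p\,m_w(Z_E)\le\mult_QZ_E.
\]
In case (2) of Lemma \ref{step}, we get $(Z^h\cdot E)_Q>4$. In case (1), we get:
\[
p\,(Z^h\cdot E)_Q+e\mult_QZ_E\ \ge\ pe\,m_w(Z)\ >\ 4p+4\lambda e,
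\]
so one of the two asserted inequalities holds. \qed

\medskip
From now on, the first assumption of Lemma \ref{step} is automatically satisfied.

\subsection{Pairs without a fixed boundary}

\begin{prop}\label{weight}
Let $\sD=\frac1n\sL$ on a smooth threefold $W$ have cycle $Z$. Let $v$ be a divisorial valuation centered at a point $P$ with $v(\sD)>A_W(v)$. Then there are local coordinates $x,y,z$ at $P$ with $v(\fm_P)=v(x)\le v(y)=v(z)$ such that, for the corresponding weights $w=(p,q,q)$, we have:
\[
m_w(Z)>\frac4p+\frac4q.
\]
If $W$ is defined over $k$ and $v$ is Galois-invariant, the coordinates can be chosen over $k$.
\end{prop}
\begin{proof}
Let $s$ be the largest integer for which the ideal $\{g\in\fm_P\mid v(g)\ge s\}$ has image of dimension at least two in $\fm_P/\fm_P^2$. Take $y,z$ general in this ideal and $x$ general in $\fm_P$. Then $v(y)=v(z)=s$. If $v$ is Galois-invariant, these ideals are defined over the infinite field $k$, which gives the last assertion.

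We apply Lemma \ref{step} with $E=\{z=0\}$ and $\lambda=1$. The polynomials $z-cy$ and $y^p-c'x^q$ show that $\varepsilon=\frac1{pq}$ is admissible. Case (1) is then the required inequality. In case (2) we must have $p\ge2$. Indeed, if $p=1$, then $y-c_1x^q$ and $z-c_2x^q$ both have value greater than $s$ for suitable $c_1,c_2$, contrary to the choice of $s$. Hence $m_w(Z)>4\ge\frac4p+\frac4q$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{4}

Let $X$ be a smooth prime Fano threefold of genus $9$ over $k$. Assume that $F_1(X)(k)=F_2(X)(k)=\emptyset$ and that every member of $F_3(X)(k)$ is ordinary. Suppose that $X$ contains a cylinder. Let $v$ and $\sD=\frac1n\sL$ be as in Lemma \ref{val}, and let $Z$ be the cycle of $\sD$. Then $\deg Z=16$, and the center of $v$ on $X$ is a curve or a point defined over $k$. We shall derive a contradiction.

\subsection{Construction of a twisted cubic}

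\begin{prop}\label{cubic}
There is an ordinary twisted cubic $\Gamma$ which contains the center of $v$ and has coefficient $a>4$ in $Z$. If the center is a point $P$, then moreover $v(I_\Gamma)>3v(\fm_P)$, where $I_\Gamma$ is the ideal of $\Gamma$.
\end{prop}
\begin{proof}
Suppose first that the center is a curve. By Proposition \ref{Corti} with $\lambda=1$, its coefficient in $Z$ exceeds $4$, so its degree is at most $3$. It is not a line or a conic by assumption, and $X_{\kc}$ contains no plane cubic. Hence it is a twisted cubic over $k$, and so it is ordinary.

Now let the center be $P\in X(k)$. The lines through $P$ lie in the embedded tangent space, so there are at most three by Lemma \ref{P3}, and three of them cannot be coplanar. Their union, if non-empty, would be a line, a conic or a singular twisted cubic over $k$. Therefore $P$ lies on no line.

Take coordinates over $k$ as in Proposition \ref{weight}. We rescale the weights to $(1,\beta,\beta)$ with $\beta:=q/p$, and put $m:=p\,m_w$. Then:
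\begin{equation}\label{m}
m(Z)>4\left(1+\tfrac1\beta\right).
\end{equation}

{\it In the case $\beta\le3$:}
Let $\Lambda$ be the system of Lemma \ref{base} for the direction of the $x$-axis. It is defined over $k$. As $X$ has no conic over $k$, no base curve of $\Lambda$ passes through $P$. The local equations of its members lie in $(x^3,xy,xz,y^2,yz,z^2)$, so their order is at least $\min\{3,1+\beta\}$. We intersect a general member with the components of $Z$ through $P$. By (\ref{bez}) and (\ref{m}), we obtain:
\[
16>4\min\{3,1+\beta\}\left(1+\tfrac1\beta\right)\ge16,
\]
which is absurd.

{\it In the case $\beta>3$:}
Let $\Pi$ be the linear span of the length four subscheme $\{x^4=y=z=0\}$. A hyperplane through $\Pi$ has order at least $\min\{4,\beta\}$, and:
\begin{equation}\label{16}
4\min\{4,\beta\}\left(1+\tfrac1\beta\right)>16.
\end{equation}
By the same argument, $X\cap\Pi$ therefore contains a curve through $P$. The union $\Gamma$ of these curves is defined over $k$, has degree at most $3$ by Lemma \ref{P3}, contains no line and is not a conic. So $\Gamma$ is an ordinary twisted cubic, and $X\cap\Pi=\Gamma$ as schemes.

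It follows that $\Gamma$ is formally given by $y=g_1(x)$, $z=g_2(x)$, where $j:=\min_i\ord g_i\ge4$ (possibly $j=\infty$). Put $\gamma:=\min\{j,\beta\}$. The elements of $I_\Gamma$ have order at least $\gamma$, and $m(\Gamma)=\gamma/\beta$. In particular, $v(I_\Gamma)\ge\gamma v(x)>3v(\fm_P)$. Intersecting $Z-a\Gamma$ with a general hyperplane through $\Gamma$, we obtain:
\[
16-3a>\gamma\left(4+\frac4\beta-\frac{a\gamma}\beta\right).
\]
This inequality is linear in $a$. It fails for $a=0$ by (\ref{16}). It also fails for $a=4$, because $\gamma(\beta+1-\gamma)\ge\beta$ whenever $1\le\gamma\le\beta$. Hence $a>4$.
\end{proof}

\subsection{The blow-up of the twisted cubic}
We now work over $\kc$. Let $Y\to X$ be the blow-up of $\Gamma$, with exceptional divisor $E\simeq\mathbb{F}_1$. Let $\sigma$ be the negative section of $E$ and $F$ a fiber. Then $H|_E\equiv3F$ and $E|_E\equiv-\sigma$.

Put $\mu:=\mult_\Gamma\sD$ and $\lambda:=2-\mu$, and let $\sD_Y\equiv H-\mu E$ be the proper transform. The log discrepancy of $v$ with respect to $(Y,(1-\lambda)E+\sD_Y)$ is negative. We write the cycle of $\sD_Y$ as $Z_E+Z^h$, where $Z^h$ is the proper transform of $Z-a\Gamma$, and put:
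\[
Z_E\equiv\alpha\sigma+\delta F\ \text{ on }E,\qquad r:=Z^h\cdot E.
\]
The numbers $\alpha,\delta,r$ are non-negative. By Lemma \ref{P3} the divisor $H-E$ is nef, so $r\le16-3a$. Moreover:
\[
16-3\mu^2=\sD_Y^2\cdot H=16-3a+3\alpha,\qquad 6\mu-\mu^2=\sD_Y^2\cdot E=r+\alpha-\delta.
\]
Therefore:
\begin{equation}\label{num}
\alpha=a-\mu^2,\qquad 0\le r\le16-3a<4,\qquad 0\le\delta\le16-2a-6\mu.
\end{equation}

\begin{lem}\label{sigma}
The center of $v$ on $Y$ is contained in $\sigma$. If it equals $\sigma$, then $\alpha>4\lambda$.
\end{lem}
\begin{proof}
Let $Q$ be a general point of the center. Since $r<4$, Theorem \ref{main3} gives $\mult_QZ_E>4\lambda$. If $Q\notin\sigma$, we contract $\sigma$ and obtain a plane cycle of degree $\delta$. Then $\mult_QZ_E\le\delta<8-6\mu\le4\lambda$, a contradiction. If the center is $\sigma$, then $\mult_QZ_E$ is the coefficient of $\sigma$, which is at most $Z_E\cdot F=\alpha$.
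\end{proof}

\begin{lem}\label{kappa}
Assume that the center of $v$ on $Y$ is a point $Q$. Then there is a number $\tau\ge1$ such that, for all $\kappa$ with $1\le\kappa\le\min\{2,\tau\}$, we have:
\begin{equation}\label{key}
\alpha+\delta\min\left\{1,\frac\tau3\right\}>4\kappa\left(\lambda-\frac{\kappa-1}\tau\right).
\end{equation}
\end{lem}
\begin{proof}
Let $P\in\Gamma$ be the image of $Q$, and let $F$ be the fiber through $Q$. Choose local coordinates $x,y,z$ at $Q$ with $E=\{z=0\}$ and $v(x)=v(\fm_Q)$, and with $y$ maximizing $\min\{v(y),v(z)\}$. Replacing $y$ by $y+z$ if necessary, we may assume $v(y)\le v(z)$. The weights of \S\S\ref{3-1} then satisfy $p\le q\le e$. Put $\tau:=e/q$.

We first show that $\varepsilon:=\frac{\kappa}{pe}$ is admissible. Write $p/q=p'/q'$ in lowest terms, and choose $c\neq0$ so that $\varphi:=y^{p'}-cx^{q'}$ vanishes at $Q'$. Let $C\subset E'$ be an irreducible curve containing the center of $v$. If $\varphi$ does not vanish on $C$, then (\ref{sesh}) gives $\deg C\ge\frac1{pq}\mult_{Q'}C$, and $\frac1{pq}\ge\varepsilon$ because $\kappa\le\tau$. Otherwise $C=\{\varphi=0\}$. This curve is smooth at $Q'$ and has degree $\frac{p'}{pe}$, so we need $p'\ge\kappa$. This is clear if $p'\ge2$. If $p'=1$, then $x,\varphi,z$ are local coordinates with $v(\varphi)>v(y)$. The choice of $y$ then forces $q=e$, so that $\kappa=1$.

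By (\ref{bez}) we have $m_w(Z^h)\le r/e<4$. So case (1) of Lemma \ref{step} holds, namely:
\[
p\,m_w(Z_E)+\frac{pr}{e}>4\kappa\left(\lambda-\frac{\kappa-1}\tau\right)+\frac{4\kappa p}{e}.
\]
As $r<4\kappa$, it remains to bound $p\,m_w(Z_E)$ by the left-hand side of (\ref{key}).

Every irreducible curve $C\subset E$ satisfies $p\,m_w(C)\le\mult_QC$. Thus the components of $Z_E$ other than $F$ contribute at most $Z_E\cdot F=\alpha$. The coefficient of $F$ is at most $Z_E\cdot(\sigma+F)=\delta$. Finally, let $j$ be the order of $y|_F$ at $Q$, so that $p\,m_w(F)\le\min\{1,jp/q\}$. If $j\ge2$, then $I_F\subset(x^j,y,z)$, where $x^\infty:=0$. So for every $j$, Proposition \ref{cubic} gives:
\[
\min\{jv(x),v(y)\}\le v(I_F)\le v(\fm_P)<\tfrac13v(z).
\]
This means $\min\{1,jp/q\}<\tau/3$. Hence $p\,m_w(F)\le\min\{1,\tau/3\}$.
\end{proof}

\begin{lem}\label{five}
We have $a>5$ and $\frac23<\mu<1$.
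\end{lem}
\begin{proof}
We claim that:
\begin{equation}\label{third}
\alpha+\tfrac13\delta>4\lambda.
\end{equation}
By Lemma \ref{sigma}, we may assume that the center of $v$ on $Y$ is a point. Let $\tau$ be as in Lemma \ref{kappa}.

Suppose that $\tau\ge\frac32$. Put $t:=\min\{\tau,3\}$ and $\kappa:=\frac{1+t}2$. By (\ref{num}), $a>4$ and $t\ge\frac32$, the left-hand side of (\ref{key}) is at most $4-\mu^2+\frac t3(8-6\mu)$. The right-hand side is at least $2(1+t)(2-\mu)-t+\frac1t$. The second bound exceeds the first by:
\[
(\mu-1)^2+\frac t3+\frac1t-1\ \ge\ \frac2{\sqrt3}-1>0,
\]
a contradiction.

Thus $\tau<\frac32$. By (\ref{num}), we have $\alpha+\frac12\delta\le4\lambda+\mu(1-\mu)$. So (\ref{key}) with $\kappa=1$ gives $\mu<1$. Consider the affine function:
\[
g(t):=\alpha+\tfrac t3\delta-4\lambda-4(t-1)(1-\mu).
\]
We have $g(\frac32)\le(\mu-2)(1-\mu)<0$, while (\ref{key}) with $\kappa=\tau$ reads $g(\tau)>0$. Hence $g(1)>0$, which is (\ref{third}).

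Combining (\ref{third}) with (\ref{num}), we get $a>5+3(1-\mu)^2$. Again by (\ref{num}), we have $a\le\frac{16}3$ and $3\mu\le8-a$. The first gives $\mu>\frac23$, and the second gives $\mu<1$.
\end{proof}

\subsection{The blow-up of the negative section}
Let $Y_2\to Y$ be the blow-up of $\sigma$. Since $\Gamma$ is ordinary, its exceptional divisor is $E_2\simeq\bP^1\times\bP^1$, and $E_2|_{E_2}\equiv-\sigma_2$, where $\sigma_2$ is a section with $\sigma_2^2=0$. Let $F_2$ be a fiber, put $\mu_2:=\mult_\sigma\sD_Y$, and let $\sD_2$ be the proper transform of $\sD_Y$.

By Lemma \ref{sigma}, the center of $v$ lies in $E_2$. In the log pullback, the proper transform of $E$ has coefficient $\mu-1<0$, so omitting it does not increase any log discrepancy. Hence $v$ has negative log discrepancy with respect to:
\[
(Y_2,(1-\lambda_2)E_2+\sD_2),\qquad\lambda_2:=3-\mu-\mu_2.
\]

Write $Z_E=s\sigma+R$, where $R$ does not contain $\sigma$. Then $s\le\alpha$ and $R\cdot\sigma=\delta-\alpha+s\le\delta$ on $E$. The cycle of $\sD_2$ is $Z_{E_2}+Z_2^h$, where $Z_2^h$ is the proper transform of $Z^h+R$. By (\ref{num}) and Lemma \ref{five}, we have:
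\[
r_2:=Z_2^h\cdot E_2\le r+R\cdot\sigma\le32-5a-6\mu<3.
\]
Write $Z_{E_2}\equiv\alpha_2\sigma_2+\delta_2F_2$. Pushing forward to $Y$ gives $\alpha_2=s-\mu_2^2\le\alpha<\frac{16}3-\frac49<5$. Since $\sD_Y\cdot\sigma=3-\mu$, we also have:
\[
r_2-\delta_2=\sD_2^2\cdot E_2=2\mu_2(3-\mu)\ge4\mu_2.
\]
So at every point of $E_2$, the multiplicity of $Z_{E_2}$ is at most:
\[
\alpha_2+\delta_2<8-4\mu_2<4\lambda_2.
\]
Together with $r_2<3$, this contradicts Theorem \ref{main3}. The proof of Theorem \ref{main1} is complete. \qed

\section{Examples}\label{5}

In this section we work over $\bC$. We first check that ordinary twisted cubics exist.

\begin{eg}\label{eg1}
Let $M$ be the five-dimensional space of traceless symmetric $3\times3$ matrices. We extend linear forms on $M$ by zero on the identity matrix $I$. Let $S_1:=\mathrm{diag}(1,-1,0)$, and let $S_0\ne0$ be a symmetric matrix with zero diagonal. Choose linear forms $\psi_0,\psi_1$ on $M$ with $\psi_i(S_j)=\delta_{ij}$. Since $S_1^2\notin\langle I,S_0,S_1\rangle$, a general basis $\phi_0,\phi_1,\phi_2$ of the forms vanishing on $S_0$ and $S_1$ satisfies:
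\begin{equation}\label{obs}
\phi_0(S_1^2)+\phi_1(S_0S_1+S_1S_0)+\phi_2(S_0^2)\ne0.
\end{equation}
Let $X\subset\Sigma$ be the linear section defined by:
\[
\phi_0(A)+\phi_1(\adj A)=\phi_1(A)+\phi_2(\adj A)=\psi_1(A)+\psi_0(\adj A)=0.
\]
It contains the twisted cubic $\Gamma$ given by $A=tI$. Near $t=\infty$ we use $A^{-1}$ as the coordinate on $\Sigma$. Thus $N_{\Gamma/\Sigma}\simeq M\otimes\sO(2)$.

For $S\in M$ we have $\adj(tI+S)\equiv S^2-tS$ modulo $I$. So the differential of the equations is the map:
\[
(\phi_0-t\phi_1,\ \phi_1-t\phi_2,\ \psi_1-t\psi_0):M\otimes\sO(2)\longrightarrow\sO(3)^{\oplus3}.
\]
It is surjective with kernel $\sO\oplus\sO(1)$, and the summand $\sO(1)$ is spanned by $S(t):=S_0+tS_1$. Hence $X$ is a smooth threefold along $\Gamma$, and Definition \ref{ord}(1) holds.

The bundle $N_{\sigma/Y}$ is trivial unless the following sequence splits:
\[
0\to N_{\sigma/E}=\sO(-1)\to N_{\sigma/Y}\to\sO(1)\to0.
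\]
Suppose that it splits. Take local coordinates $t,y,z$ on $X$ such that $\Gamma=\{y=z=0\}$ and $\partial/\partial y$ spans $\sO(1)$. The splitting is a direction $z/y=c(t)y$ along $\sigma$, and the ideals $(z-c(t)y^2,y^3)$ glue to a subscheme of $X$. In the first chart this subscheme is parametrized by:
\[
A=tI+\epsilon S(t)+\epsilon^2R(t),\qquad\epsilon^3=0,\qquad R(t)\in M[t].
\]
Putting $\zeta:=-\epsilon/t$, we obtain:
\[
A^{-1}=t^{-1}I+\zeta\,(S_1+t^{-1}S_0)+\zeta^2\left(t^{-1}S(t)^2-R(t)\right).
\]
Since the subscheme extends over $t=\infty$, each $\phi_i\left(t^{-1}S(t)^2-R(t)\right)$ is regular there. Thus $\phi_i(R(t))=t\phi_i(S_1^2)+c_i$ with constants $c_i$. The coefficients of $\epsilon^2$ in the first two equations of $X$ give:
\[
\phi_0(R)-t\phi_1(R)+\phi_1(S(t)^2)=0,\qquad\phi_1(R)-t\phi_2(R)+\phi_2(S(t)^2)=0.
\]
The coefficient of $t$ in the first identity and the constant term of the second add up to the left-hand side of (\ref{obs}). This is a contradiction, so Definition \ref{ord}(2) holds too.

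As $H^1(\Gamma,N_{\Gamma/X})=0$, the curve $\Gamma$ deforms with the linear section. By openness, a general linear section of $\Sigma$ of codimension three contains an ordinary twisted cubic.
\end{eg}

\begin{eg}\label{eg2}
Let $k_0$ be the function field of the Grassmannian $G$ of linear subspaces of codimension three in $\bP^{13}$, and let $X_0$ be the generic linear section of $\Sigma$ over $k_0$.

The universal section is a Grassmannian bundle over $\Sigma$ whose tautological bundle is pulled back from $G$. Hence $\mathrm{CH}^2(\Sigma)\to\mathrm{CH}^2(X_0)$ is surjective. The group $\mathrm{CH}^2(\Sigma)$ is generated by a Schubert class whose double is $H^2$. So every $1$-cycle on $X_0$ has degree divisible by $8$. In particular:
\begin{equation}\label{nopts}
F_1(X_0),\ F_2(X_0)\ \text{and}\ F_3(X_0)\ \text{have no closed point of degree at most }2.
\end{equation}

Put $J:=F_3(X_0)$. The Jacobian of every non-hyperelliptic curve of genus $3$ is the intermediate Jacobian of a prime Fano threefold of genus $9$, by the inverse of the double projection from a line (\cite[Theorem 2.6]{KPZ14}). So a very general such threefold has simple intermediate Jacobian. By Theorem \ref{known}(3), $J$ is geometrically a simple abelian threefold.

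Let $K:=k_0(J)$ and $X:=X_0\times_{k_0}K$. The generic point of $J$ gives a twisted cubic on $X$, so $X$ is rational over $K$. By the next lemma and Theorem \ref{main1}, $X$ contains no cylinder.
\end{eg}

\begin{lem}\label{norc}
Let $X$ be as in Example \ref{eg2}, and let $N\subset F_3(X)$ be the closed subset of non-ordinary twisted cubics. Then none of $F_1(X)$, $F_2(X)$ and $N$ contains a geometrically rationally connected subvariety defined over $K$. In particular, none of them has a $K$-point.
\end{lem}
\begin{proof}
A $K$-point of a $k_0$-variety is a rational map from $J$ to it. Since $J$ is geometrically simple of dimension three, it dominates no curve of positive geometric genus.

{\it For $F_1(X)$:} Such a subvariety would yield either a $k_0$-point of $F_1(X_0)$ or a geometrically irreducible component of $F_1(X_0)$ of geometric genus zero. In both cases there is a closed point of degree at most two, contrary to (\ref{nopts}).

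{\it For $F_2(X)$:} The ruling in Theorem \ref{known}(2) is unique, so it descends to a morphism $F_2(X_0)\to C$ onto a curve of genus $3$ over $k_0$. Such a subvariety would map to a $K$-point of $C$, which must be a $k_0$-point. The fiber over it is a form of $\bP^1$, and this again contradicts (\ref{nopts}).

{\it For $N$:} An abelian variety contains no rational curve, so it suffices to consider $K$-points. A rational map $J\dashrightarrow J$ is either constant or dominant, by simplicity. It is not constant by (\ref{nopts}). Hence every $K$-point of $F_3(X)$ lies over the generic point of $J$, and is ordinary by Example \ref{eg1}.
\end{proof}

To pass to a base of dimension one, we use a theorem of Graber, Harris, Mazur and Starr:

\begin{thm}[{\cite[Theorem 1.3]{GHMS05}}]\label{GHMS}
Let $U$ be a smooth quasi-projective complex variety and let $d$ be a positive integer. There is a family of morphisms $C\to U$ from smooth irreducible curves with the following property. Let $\mathscr N\to U$ be a proper morphism of relative dimension at most $d$, such that no subvariety of $\mathscr N$ dominates $U$ with rationally connected general fiber. Then $\mathscr N\times_UC\to C$ has no section for a very general member of the family.
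\end{thm}

\begin{proof}[Proof of Theorem \ref{main2}]
Spread out the threefold $X$ of Example \ref{eg2}, together with its twisted cubic, to a smooth family $\mathscr X\to U$ of prime Fano threefolds of genus $9$, where $U$ is smooth and $\bC(U)=K$. Let $\mathscr N\to U$ be the disjoint union of the relative Hilbert schemes of lines and conics and the locus of non-ordinary twisted cubics.

By Lemma \ref{norc}, Theorem \ref{GHMS} applies to each of the finitely many components of $\mathscr N$. So there is a smooth curve $C\to U$ over which $\mathscr N$ has no section. Since $\mathscr N$ is proper over $U$, it has no rational section over $C$ either. By Theorem \ref{main1}, the generic fiber $X'$ of $\mathscr X\times_UC\to C$ contains no cylinder over $\bC(C)$. On the other hand, $X'$ contains a twisted cubic, so it is rational by Theorem \ref{known}(4).

Let $B$ be the smooth completion of $C$. Take a smooth projective model of $X'$ over $B$, and run a minimal model program over $B$ ending with a Mori fiber space (\cite[Corollary 1.3.3]{BCHM10}). As $X'$ has Picard rank one, the program does not change the generic fiber, and the base of the resulting Mori fiber space $f:V\to B$ is $B$ itself. Thus (2) and (3) hold. The general fibers contain cylinders by \cite{Vir26}, which gives (1).
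\end{proof}

\end{document}
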